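\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\veps}{\varepsilon}
\newcommand{\ats}[1]{$(\mathcal N,#1)$-$\mathtt{ats}$}
\DeclareMathOperator{\Sth}{Sth}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\cl}{Cl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Nash approximation target spaces]{Characterization of the target spaces for Nash approximation of differentiable semialgebraic maps}
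\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A semialgebraic set $T$ is an \ats{\mu} if every $\cC^\mu$ semialgebraic map from a locally compact semialgebraic set to $T$ can be approximated, in Whitney's semialgebraic topology of order $\mu$, by Nash maps to $T$. Carbone and Fernando proved that Nash manifolds with divisorial corners have this property and asked which sets have it. We answer this for every $\mu\geq1$ and every semialgebraic set $T$: {\em it is necessary and sufficient that each locally compact semialgebraic subset of $T$ can be moved instantly into the smooth locus of $T$ by a $\cC^\mu$ semialgebraic homotopy}. For locally compact $T$, relative approximation holds if and only if the homotopy can be chosen Nash. We deduce that an \ats{\mu} is an \ats{\nu} for $\nu\leq\mu$, which answers another question of Carbone and Fernando, and that all these classes are different. For $\mu\geq1$ we make the criterion explicit for Nash sets, curves and polyhedra.
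\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A map with values in an affine space can be approximated one coordinate at a time. If the target is a manifold, a retraction brings the approximating map back to it. Neither device is available when the target has singular points, and then its geometry decides whether approximation is possible. In this article we determine what geometry is needed for Nash approximation of differentiable semialgebraic maps.

Let $S\subset\R^m$ and $T\subset\R^n$ be semialgebraic sets and let $\mu\geq0$ be an integer. A map $f:S\to T$ is $\cS^\mu$ (resp.\ {\em Nash}) if it is the restriction of a semialgebraic map of class $\cC^\mu$ (resp.\ analytic) from an open semialgebraic neighborhood of $S$ to $\R^n$. These maps form the sets $\cS^\mu(S,T)\supset\cN(S,T)$, which carry the topology recalled in Section \ref{s2}. Following \cite{cf}, we call $T$ a {\em Nash $\mu$-approximation target space}, or an \ats{\mu}, if $\cN(S,T)$ is dense in $\cS^\mu(S,T)$ for every locally compact semialgebraic set $S$.

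We call $T$ a {\em relative} \ats{\mu} if the following stronger property holds. Let $S$ be locally compact, let $X\subset S$ be the zero set of a Nash function on $S$, and let $f\in\cS^\mu(S,T)$ be Nash on an open semialgebraic neighborhood of $X$ in $S$. Then every neighborhood of $f$ contains a Nash map $g:S\to T$ with $g|_X=f|_X$.

We write $\Sth(T)$ for the set of {\em smooth points} of $T$, that is, the points near which $T$ is a Nash manifold without boundary. We put $\partial T:=T\setminus\Sth(T)$.

\subsection{State of the art}

\subsubsection*{Nash manifolds and Nash manifolds with corners}
By the approximation theorem of Efroymson \cite{ef} and Shiota \cite{sh}, a Nash manifold is an \ats{\mu} for all $\mu$. Carbone and Fernando extended this to Nash manifolds with divisorial corners, first for $\mu=0$ in \cite{cf0} and then for all $\mu$, together with the relative property, in \cite[Thms.1.1 \& 1.2]{cf}. Their method is to push such a manifold into its interior along a Nash vector field. The article \cite{cf} is the closest earlier work, and we know of no larger class of targets in the literature for $\mu\geq1$. Baro, Fernando and Ruiz \cite{bfr} approximate certain maps between Nash sets with monomial singularities, under restrictions on the domain and on the map.

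\subsubsection*{Obstructions}
An \ats{\mu} is locally connected by analytic paths \cite[Lem.1.7]{cf}. Fernando and Ghiloni \cite[\S1.3]{fg} used the inverse function theorem to exhibit a $\cC^s$ map onto a singular curve that is not a $\cC^1$ limit of $\cC^{s+1}$ maps into that curve. In contrast, $\cC^0$ approximation by $\cC^p$ maps is possible for very general targets; see \cite{fg,ca}.

\subsection{Main results}
Carbone and Fernando single out the characterization of the \ats{\mu} as the main problem of the subject \cite[\S1.3.2]{cf}. We solve it for $\mu\geq1$ in terms of the following notion. It is modeled on \cite[Thm.1.3]{cf} and is a differentiable version of homotopy density.

\begin{defn}
Let $L\subset T$ be a semialgebraic set. An {\em $\cS^\mu$ push} (resp.\ a {\em Nash push}) {\em of $L$ in $T$} is an $\cS^\mu$ (resp.\ Nash) map $H:L\times[0,1]\to T$ such that $H(x,0)=x$ and $H(x,t)\in\Sth(T)$ for all $x\in L$ and $0<t\leq1$. If $L=T$, we speak of a {\em push of $T$}.
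\end{defn}

\begin{thm}[Characterization]\label{main}
Let $T\subset\R^n$ be a semialgebraic set and let $\mu\geq1$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $T$ is an \ats{\mu}.
\item[(ii)] Every locally compact semialgebraic subset of $T$ has an $\cS^\mu$ push in $T$.
\item[(iii)] $\partial T$ is covered by finitely many open semialgebraic subsets $V_i$ of $T$ such that every locally compact semialgebraic subset of each $V_i$ has an $\cS^\mu$ push in $T$.
\item[(iv)] $\cN(S,\Sth(T))$ is dense in $\cS^\mu(S,T)$ for every locally compact semialgebraic set $S$.
\end{itemize}
The implications {\rm(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(i)} also hold for $\mu=0$.
\end{thm}

Thus, for $\mu\geq1$, {\em a locally compact semialgebraic set is an \ats{\mu} if and only if it has an $\cS^\mu$ push}. If $T$ is compact, it is enough to push a neighborhood of each point of $\partial T$.

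\begin{thm}[Relative approximation]\label{rel}
Let $T\subset\R^n$ be a locally compact semialgebraic set. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $T$ is a relative \ats{\mu} for some $\mu\geq1$.
\item[(ii)] $T$ has a Nash push.
\item[(iii)] $T$ is a relative \ats{\mu} for every $\mu\geq0$.
\end{itemize}
\end{thm}

That pushes yield approximations is an extension of the argument of \cite{cf}. The main new point is the converse. To prove it we slide a copy of $T$ along an arc $\gamma(t)=(t^{a_1},\ldots,t^{a_n})$ with generic rational exponents, and we approximate the map that slides it back. A Nash approximation cannot undo the fractional powers, so it has to move every point off $\partial T$.

\subsection{Applications of the main results and further developments}

\subsubsection{Dependence on $\mu$}
The first assertion below answers \cite[Question 1.11]{cf}.

\begin{cor}\label{mono}
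Every \ats{\mu} is an \ats{\nu} for $0\leq\nu\leq\mu$. For each $\mu\geq0$ there is a closed semialgebraic subset of $\R^2$ that is an \ats{\mu} but not an \ats{\mu+1}.
\end{cor}

\subsubsection{New target spaces}

\begin{cor}\label{new}
The following semialgebraic sets are \ats{\mu} for every $\mu\geq0$:
\begin{itemize}
\item[(i)] convex sets, whether locally compact or not;
\item[(ii)] the set of monic real polynomials of degree $n$ with only real roots;
\item[(iii)] Nash manifolds with corners, whether divisorial or not;
\item[(iv)] compact subsets of a Nash manifold that near each boundary point are, in suitable Nash coordinates, the epigraph of a continuous function.
\end{itemize}
Locally compact convex sets and the set in {\rm(ii)} are also relative \ats{\mu}.
\end{cor}

\subsubsection{Explicit criteria}

\begin{cor}\label{obs}
Let $T$ be a connected, locally compact semialgebraic set and let $\mu\geq1$.
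\begin{itemize}
\item[(i)] If $T$ is an \ats{\mu}, it lies in a semialgebraic $\cC^\mu$ manifold of dimension $\dim T$, and its link at each point of $\partial T$ is contractible.
\item[(ii)] If $T$ is the zero set of a Nash function on a Nash manifold, it is an \ats{\mu} if and only if it is a Nash manifold.
\item[(iii)] If $\dim T=1$, it is an \ats{\mu} if and only if it is a $\cC^\mu$ submanifold, possibly with boundary, whose interior is a Nash manifold.
\item[(iv)] If $T\subset\R^2$ has pure dimension $2$, it is an \ats{1} if and only if it is a topological surface, possibly with boundary.
\end{itemize}
\end{cor}

By a {\em polyhedron} we mean a finite union $T\subset\R^n$ of closed convex polyhedra of dimension $n$. Its {\em local cone} at $p\in T$ is the cone $C_p$ with vertex $0$ such that $T=p+C_p$ near $p$.

\begin{thm}[Polyhedra]\label{poly}
Let $\mu\geq1$. A polyhedron $T$ is an \ats{\mu} if and only if for each $p\in\partial T$ there is a vector $v$ with $C_p+v\subsetneq C_p$.
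\end{thm}

Example \ref{nonash} gives a polyhedron that is an \ats{\mu} for all $\mu$ and has no Nash push. So the absolute and the relative approximation properties are different.

\subsubsection{Further developments}
For $\mu=0$ a push is sufficient but not necessary, as the cusp $\{y^2=x^3\}$ shows, and we give no characterization in that case. We also do not know whether the pushes in Theorem \ref{main} may be replaced by $\cC^\mu$ homotopies that are not semialgebraic.

\subsection*{Structure of the article}
Sections \ref{s2} and \ref{s3} contain preliminaries. Section \ref{s4} obtains approximations from pushes, and Section \ref{s5} contains the construction needed for the converse. Theorems \ref{main} and \ref{rel} are proved in Section \ref{s6}, and the applications in Section \ref{s7}.

\section{Whitney's semialgebraic topology}\label{s2}

From now on {\em all sets, neighborhoods and maps are semialgebraic}. We use freely the basic facts of \cite{bcr} on dimension, stratification, triangulation, curve selection and local conic structure. We put $\dist(\cdot,\varnothing):=1$ and $\dim\varnothing:=-1$.

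A {\em gauge} is a strictly positive continuous semialgebraic function. If $\Omega\subset\R^m$ is open and $u\in\cS^\mu(\Omega,\R^n)$, we write $|u|_\mu(x):=\max_{|\alpha|\leq\mu}\|D^\alpha u(x)\|$. A locally compact set $S\subset\R^m$ is closed in some open set $\Omega$. Gauges on $S$ and $\cS^\mu$ maps $f:S\to\R^n$ extend to $\Omega$. The sets
\[
\{f+u|_S:\ u\in\cS^\mu(\Omega,\R^n),\ |u|_\mu<\veps\},\qquad\text{$\veps$ a gauge on $\Omega$},
\]
form a basis of neighborhoods of $f$ for the {\em $\cS^\mu$ topology}, which is independent of $\Omega$; see \cite[\S2.2]{cf}. The set $\cS^\mu(S,T)$ has the subspace topology.

We need four classical results.
\begin{itemize}
\item[(A)] {\em Approximation} \cite[Thm.II.4.1]{sh}. Nash maps are dense in $\cS^\mu(\Omega,\R^n)$.
\item[(B)] {\em Tubular neighborhoods} \cite[Cor.8.9.5]{bcr}. A Nash manifold $E\subset\R^n$ has an open neighborhood with a Nash retraction $\rho$ onto $E$ such that $\|y-\rho(y)\|=\dist(y,E)$.
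\item[(C)] {\em Extension} \cite{ef}, \cite[\S8.9]{bcr}, \cite{cs}. Let $\psi$ be a Nash function on $\Omega$ and $F$ a Nash function on an open neighborhood $U\subset\Omega$ of $\{\psi=0\}$. There is a Nash function $G$ on $\Omega$ such that $F-G|_U$ is the product of $\psi$ and a Nash function on $U$.
\item[(D)] {\em \L ojasiewicz's theorem} \cite[Thm.2.6.6]{bcr}. If $e,\varphi$ are continuous functions on a locally compact set and $\{e=0\}\subset\{\varphi=0\}$, then $\varphi^k=be$ for some $k\geq1$ and some continuous function $b$.
\end{itemize}

The next lemma is also known; part (ii) is \cite[Lem.5.1]{cf}. We include the short proof.

\begin{lem}\label{small}
Let $\veps$ be a gauge on an open set $\Omega\subset\R^m$.
\begin{itemize}
\item[(i)] Let $\Phi$ be an $\cS^\mu$ map on an open neighborhood of $\Omega\times\{0\}$ in $\Omega\times\R^k$, with $\Phi(x,0)=0$. There is a gauge $\eta$ such that, if $v\in\cS^\mu(\Omega,\R^k)$ and $|v|_\mu<\eta$, then $u(x):=\Phi(x,v(x))$ is defined on $\Omega$ and $|u|_\mu<\veps$.
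\item[(ii)] There is a Nash function $\delta:\Omega\to(0,1)$ with $|\delta|_\mu<\veps$.
\item[(iii)] If $u\in\cS^\mu(\Omega,\R^n)$ and $|u|_\mu<\dist(\cdot,\R^m\setminus\Omega)^2$, the extension of $u$ by zero is $\cS^\mu$ on $\R^m$, and its derivatives of order $\leq\mu$ vanish outside $\Omega$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By the chain rule, $|u|_\mu(x)=\Theta(x,(D^\alpha v(x))_{|\alpha|\leq\mu})$. Here $\Theta(x,J)$ is a continuous function, independent of $v$, that is defined on an open neighborhood of $\Omega\times\{0\}$ and vanishes for $J=0$. Let $\eta(x)$ be a small constant times the distance from $(x,0)$ to the complement of the open set $\{\Theta<\veps\}$.

(ii) By (A) there is a Nash function $w$ with $0<w<\min\{\dist(x,\R^m\setminus\Omega),(1+\|x\|)^{-1}\}$. The sets $\{w\geq c\}$, $c>0$, are compact. The maximum of $1+1/\veps+|w|_\mu$ on $\{w\geq c\}$ is a semialgebraic function of $c$, so $1+1/\veps+|w|_\mu\leq Cw^{-N}$ for some $C>0$ and some integer $N\geq1$. For $k:=\mu+\mu N+N$, Leibniz's rule gives $|w^k|_\mu\leq C'w^N\leq C'C\veps$. Take for $\delta$ a small multiple of $w^k$.

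(iii) Each $D^\alpha u$ with $|\alpha|\leq\mu$, extended by zero, is differentiable with zero differential at the points outside $\Omega$.
\end{proof}

\begin{remarks}\label{perm}
(i) By (A), (B) and Lemma \ref{small}(i), Nash manifolds are \ats{\mu}. If $T$ is an \ats{\mu}, so is $\R^m\times T$.

(ii) An open subset $V$ of a (relative) \ats{\mu} $T$ is again one, because $\dist(f,T\setminus V)$ is a gauge for each continuous map $f:S\to V$.

(iii) $T$ is a (relative) \ats{\mu} if and only if its connected components are. Indeed, their preimages under $f:S\to T$ have disjoint open neighborhoods in $\R^m$ and can be treated separately. In particular, $\Sth(T)$ is always an \ats{\mu}.
\end{remarks}

\section{Smooth points and locally compact subsets}\label{s3}

The set $\Sth(T)$ is semialgebraic \cite{st} and open in $\cl(T)$. In a Nash stratification of $T$, a stratum that is not in the closure of another one consists of smooth points. Hence $\Sth(T)$ is dense in $T$, and $\dim\partial T<\dim T$ if $T\neq\varnothing$. Moreover $\Sth(\R^m\times T)=\R^m\times\Sth(T)$, because at a smooth point of $\R^m\times T$ the projection onto $\R^m$ is a submersion.

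The following two lemmas allow us to treat targets that are not locally compact. If $T$ is locally compact, the set $L:=T$ satisfies the second one, and it satisfies the first one when $T$ is closed in $\Omega$.

\begin{lem}\label{thick}
Let $T\subset\R^n$ have pure dimension $d$, and let $K\subset T$ be a non-empty closed subset of an open set $\Omega\subset\R^n$. There is a closed subset $L$ of $\Omega$ such that $K\subset L\subset T$, $\dim_xL=d$ for all $x\in K$, and $L$ is a neighborhood of $K\cap\Sth(T)$ in $T$.
\end{lem}

\begin{proof}
Put $M:=\Sth(T)$. Identify $\R^n$ with an open ball and triangulate the closed ball compatibly with $K$ and $M$. As $M$ is dense in $T$, each open simplex $\sigma\subset K\setminus M$ is a face of an open simplex $\tau\subset M$. Let $C_\sigma$ be the compact cone over $\cl(\sigma)$ whose vertex is the barycenter of $\tau$. Then $C_\sigma\setminus\cl(\sigma)\subset M$ and $\cl(\sigma)\cap\Omega\subset K$. So $K_1:=K\cup\bigcup_\sigma(C_\sigma\cap\Omega)$ is closed in $\Omega$, is contained in $T$, and satisfies $K\subset\cl(K_1\cap M)$.

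Back in $\R^n$, define
\[
L:=\{y\in\cl(T)\cap\Omega:\ \dist(y,K_1)\leq\dist(y,\cl(T)\setminus M)\}.
\]
This set is closed in $\Omega$ and $K_1\subset L\subset K_1\cup M$. As $\cl(T)\setminus M$ is closed, $L$ is a neighborhood of $K_1\cap M$ in $T$. Thus $L$ has local dimension $d$ at the points of $K_1\cap M$, and hence at those of $K$.
\end{proof}

\begin{lem}\label{catch}
Let $f:S\to T$ be continuous, and let $S$ and $Z\subset T$ be locally compact. There is a locally compact set $L\subset T$ such that $f^{-1}(L)$ is a neighborhood of $f^{-1}(Z)$ in $S$.
\end{lem}

\begin{proof}
Let $U\subset\R^n$ be an open set in which $Z$ is closed. Let $w$ be a gauge on $S$ such that $\{w\geq c\}$ is compact for all $c>0$. Put
\[
A:=\{x\in S:\ \dist(f(x),Z)\leq w(x)\},\qquad L:=Z\cup(f(A)\cap U).
\]
The set $f^{-1}(L)$ contains $A\cap f^{-1}(U)$, which is a neighborhood of $f^{-1}(Z)$. It remains to see that $L$ is closed in $U$. Suppose $x_j\in A$ and $f(x_j)\to y\in U\setminus Z$. As $\dist(y,Z)>0$, the numbers $w(x_j)$ are bounded away from zero. So a subsequence of $(x_j)$ converges to some $x\in A$, and $y=f(x)\in L$.
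\end{proof}

\section{Approximation by means of pushes}\label{s4}

\begin{prop}\label{suff}
Let $\mu\geq0$. Condition {\rm(iii)} of Theorem {\rm\ref{main}} implies condition {\rm(iv)}.
\end{prop}

\begin{proof}
Partition $\partial T$ into locally compact sets $Z_1,\ldots,Z_r$, each contained in some $V_i$. We claim: {\em given $f\in\cS^\mu(S,T)$ and $j$, there are maps $f'\in\cS^\mu(S,T)$ arbitrarily close to $f$ such that, for each $x\in S$, either $f'(x)\in\Sth(T)$ or $f'(x)=f(x)\notin Z_j$.}

Choose $i$ with $Z_j\subset V_i$ and apply Lemma \ref{catch} to $f:f^{-1}(V_i)\to V_i$. We obtain a locally compact set $L\subset V_i$ such that $f^{-1}(L)$ is a neighborhood of $f^{-1}(Z_j)$ in $S$. Let $H$ be an $\cS^\mu$ push of $L$, extended to an open neighborhood $O\subset\R^{n+1}$ of $L\times[0,1]$. Let $F:\Omega\to\R^n$ be an $\cS^\mu$ extension of $f$, where $S$ is closed in $\Omega$. The open set
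\[
W:=\{x\in\Omega\setminus\cl(S\setminus f^{-1}(L)):\ (F(x),0)\in O\}
\]
contains $f^{-1}(Z_j)$, and $f(S\cap W)\subset L$.

Let $\veps$ be a gauge on $\Omega$. By Lemma \ref{small}, applied on $W$, there is a Nash function $\delta:W\to(0,1)$ such that
\[
u(x):=H(F(x),\delta(x))-H(F(x),0)
\]
is defined on $W$ and extends by zero to an $\cS^\mu$ map on $\Omega$ with $|u|_\mu<\veps$. Put $f':=f+u|_S$. If $x\in S\cap W$, then $f'(x)=H(f(x),\delta(x))\in\Sth(T)$. Otherwise $f'(x)=f(x)\notin Z_j$. This proves the claim.

Apply the claim successively for $j=1,\ldots,r$. If the final map sent $x$ to $\partial T$, the value at $x$ would have been unchanged at every step and would lie in no $Z_j$. This is impossible, so $\cS^\mu(S,\Sth(T))$ is dense in $\cS^\mu(S,T)$. We conclude by Remark \ref{perm}(iii).
\end{proof}

\begin{lem}\label{env}
Let $T\subset\R^n$ be locally compact of pure dimension $d$. If $T$ has an $\cS^\mu$ push with $\mu\geq1$ (resp.\ a Nash push), then it lies in a semialgebraic $\cC^\mu$ (resp.\ Nash) submanifold $E\subset\R^n$ of dimension $d$.
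\end{lem}

\begin{proof}
Extend the push $H$, and choose an open set $\Omega\supset T$ such that $H$ is defined near $\Omega\times\{0\}$. By Lemma \ref{small} there is a Nash function $\delta:\Omega\to(0,1)$ such that $h(x):=x+H(x,\delta(x))-H(x,0)$ is a local diffeomorphism on $\Omega$. As $h(T)\subset\Sth(T)$, we can take $E:=h^{-1}(\Sth(T))$.
\end{proof}

\section{Moving a target space into its smooth locus}\label{s5}

Throughout this section $\mu\geq1$ and $T\subset\R^n$ is a connected \ats{\mu} of dimension $d\geq1$. The first lemma uses the identity principle as in the proof of \cite[Lem.1.7]{cf}.

\begin{lem}\label{pure}
$T$ has pure dimension $d$.
\end{lem}

\begin{proof}
Suppose that $q\in T$ has an open neighborhood $V\subset T$ of dimension $<d$. Let $Z$ be the Zariski closure of $V$ and pick $p\in T\setminus Z$. Join $q$ to $p$ by a continuous path $[0,1]\to T$. It is Nash except at finitely many points, where it has one-sided Puiseux expansions. A piecewise polynomial reparametrization, flat to a high enough order at these points, makes it $\cS^\mu$. A close Nash approximation $g:[0,1]\to T$ satisfies $g(0)\in V$ and $g(1)\notin Z$. The first condition gives $g(t)\in Z$ for small $t$, hence for all $t$, which contradicts the second.
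\end{proof}

\begin{lem}[Sliding lemma]\label{slide}
Let $L\subset T$ be a closed subset of an open set $\Omega\subset\R^n$ and let $\veps$ be a gauge on $\Omega$. There is an $\cS^\mu$ map $\Omega\times\R\to\R^n$, $(x,t)\mapsto h_t(x)$, such that:
\begin{itemize}
\item[(a)] each $h_t$ is a local $\cC^1$ diffeomorphism with $|h_t-\id|_\mu<\veps$;
\item[(b)] $h_t(L)\subset T$ for $t\in[0,1]$, and $(x,t)\mapsto h_t(x)$ is Nash on $L\times(0,1]$;
\item[(c)] if $x\in L$ and $\dim_xL=d$, then $h_t(x)\in\Sth(T)$ for all but finitely many $t\in[0,1]$.
\end{itemize}
If $T$ is a relative \ats{\mu}, we may also require $h_1|_L=\id_L$.
\end{lem}

\begin{proof}
We may assume $\veps<1/n$, so that $|h_t-\id|_\mu<\veps$ makes $dh_t$ invertible.

\smallskip
\noindent{\sc Step 1. Choice of the arc.}
As $\dim\partial T<d$, for each coordinate projection $\pi:\R^n\to\R^d$ there is a non-zero polynomial $Q_\pi$ that vanishes on $\pi(\partial T)$. Let $D$ bound the degrees of these finitely many polynomials. Choose $a\in\mathbb Q^n\cap(\mu,\mu+1)^n$ such that, for $\beta,\beta'\in\N^n$ and $k\in\N=\{0,1,\ldots\}$,
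\begin{equation}\label{gen}
|\beta|\leq D\ \text{ and }\ a\cdot\beta'+k=a\cdot\beta\quad\Longrightarrow\quad\beta'=\beta\ \text{ and }\ k=0.
\end{equation}
This is possible. The hypothesis forces $|\beta'|+k\leq(\mu+1)D$, so $a$ only has to avoid finitely many affine hyperplanes. The arc $\gamma(t):=(|t|^{a_1},\ldots,|t|^{a_n})$ is $\cS^\mu$ on $\R$ and Nash for $t>0$.

\smallskip
\noindent{\sc Step 2. Construction of $h_t$.}
The map $\Psi(x,t):=(x+\gamma(t),t)$ is an $\cS^\mu$ diffeomorphism of $\R^{n+1}$. The set $S:=\Psi(L\times[0,1])$ is closed in the open set $\Omega':=\Psi(\Omega\times\R)$. Consider the $\cS^\mu$ map
\[
f:S\to T,\quad(y,t)\mapsto y-\gamma(t).
\]
By the chain rule there is a gauge $c$ on $\Omega\times\R$ with $|v\circ\Psi|_\mu\leq c\cdot(|v|_\mu\circ\Psi)$ for all $v\in\cS^\mu(\Omega',\R^n)$. As $T$ is an \ats{\mu}, we can therefore choose $v$ such that $g:=f+v|_S$ is a Nash map to $T$ and $|v\circ\Psi|_\mu(x,t)<\veps(x)$. Define $h_t(x):=x+v(\Psi(x,t))$. Then (a) holds.

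Let $G$ be a Nash extension of $g$ to an open neighborhood of $S$. We have
\begin{equation}\label{hG}
h_t(x)=G(x+\gamma(t),t)\in T\qquad\text{for }(x,t)\in L\times[0,1],
\end{equation}
which gives (b). The map $f$ is Nash near $S\cap\{t=1\}$. So in the relative case we may require $g=f$ on this set, which means $h_1|_L=\id_L$.

\smallskip
\noindent{\sc Step 3. Rank of the Nash extension.}
Fix $x\in L$ with $\dim_xL=d$ and put $G_0:=G(\cdot,0)$. We claim: {\em $d_xG_0$ has rank at least $d$.}

The maps $G_0$ and $h_0$ agree on $L$, although they may differ elsewhere. Choose smooth points $x_j\to x$ of $L$, of local dimension $d$, whose tangent spaces converge to a $d$-dimensional space $\tau$. The differentials of $G_0$ and $h_0$ agree on $T_{x_j}L$. By continuity, $d_xG_0$ and $d_xh_0$ agree on $\tau$. As $d_xh_0$ is invertible, the claim follows.

\smallskip
\noindent{\sc Step 4. Proof of {\rm(c)}.}
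By Step 3 there is a coordinate projection $\pi$ such that $\pi\circ G_0$ is a submersion at $x$. Expand at the origin
\[
\phi(y,t):=Q_\pi\big(\pi(G(x+y,t))\big)=\sum_{\beta,k}c_{\beta,k}\,y^\beta t^k.
\]
Composition with an analytic submersion preserves the order of vanishing, and $Q_\pi$ vanishes to order at most $D$ at any point. Hence $c_{\beta,0}\neq0$ for some $\beta$ with $|\beta|\leq D$. By \eqref{hG}, for small $t\geq0$,
\[
Q_\pi(\pi(h_t(x)))=\phi(\gamma(t),t)=\sum_{\beta',k}c_{\beta',k}\,t^{a\cdot\beta'+k}.
\]
This is a convergent Puiseux series, and by \eqref{gen} the coefficient of $t^{a\cdot\beta}$ is $c_{\beta,0}\neq0$. Thus the Nash function $t\mapsto Q_\pi(\pi(h_t(x)))$ on $(0,1]$ is not identically zero, so it has finitely many zeros. It vanishes whenever $h_t(x)\in\partial T$, and (c) follows.
\end{proof}

\begin{lem}\label{stay}
Every Nash manifold $N\subset T$ of dimension $d$ lies in $\Sth(T)$. Consequently, if in Lemma {\rm\ref{slide}} the set $L$ is a neighborhood in $T$ of a point $x\in\Sth(T)$, then $h_t(x)\in\Sth(T)$ for all $t\in(0,1]$.
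\end{lem}

\begin{proof}
Let $p\in N$. It is enough to show that $N$ is a neighborhood of $p$ in $T$. Otherwise, curve selection gives a compact arc $C\subset T$ starting at $p$ with $C\cap N=\{p\}$. Let $N_0$ be a compact neighborhood of $p$ in $N$. Apply Lemma \ref{slide} to $N_0\cup C$ and choose $t\in[0,1]$ with $h_t(p)\in\Sth(T)$. Let $B$ be a ball centered at $p$ on which $h_t$ is injective. By the inverse function theorem, $h_t(N_0\cap B)$ is a neighborhood of $h_t(p)$ in $T$. It therefore contains $h_t(q)$ for all $q\in C\setminus\{p\}$ close to $p$. This contradicts injectivity.

For the second assertion, (a) and (b) show that $h_t$ maps a small neighborhood of $x$ in $\Sth(T)$ onto a $d$-dimensional Nash manifold contained in $T$.
\end{proof}

\begin{prop}\label{dense}
For every locally compact set $S\subset\R^m$, the set $\cS^\mu(S,\Sth(T))$ is dense in $\cS^\mu(S,T)$.
\end{prop}

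\begin{proof}
Let $f\in\cS^\mu(S,T)$ be such that $B:=f^{-1}(\partial T)\neq\varnothing$. By induction on $\dim B$, it is enough to find maps $f'\in\cS^\mu(S,T)$ arbitrarily close to $f$ with $\dim (f')^{-1}(\partial T)<\dim B$.

Let $F:\Omega\to\R^n$ be an $\cS^\mu$ extension of $f$, where $S$ is closed in $\Omega$. The set $T':=\R^m\times T$ is a connected \ats{\mu} of pure dimension $m+d$. The graph $K\subset T'$ of $f$ is closed in $\Omega\times\R^n$. Enlarge $K$ to a set $L\subset T'$ by Lemma \ref{thick}. Apply Lemma \ref{slide} to $L\subset T'$, with a gauge $\veps$ that depends only on $x\in\Omega$. If ${\rm pr}$ denotes the projection onto $\R^n$, define
\[
f_t:S\to T,\quad x\mapsto{\rm pr}(h_t(x,f(x))),\qquad t\in(0,1].
\]
The map $f_t-f$ is the restriction of $u_t(x):={\rm pr}((h_t-\id)(x,F(x)))$. By the chain rule $|u_t|_\mu\leq c\,\veps$, where $c$ is a gauge that depends only on $F$. So, for a suitable $\veps$, all the maps $f_t$ lie in a prescribed neighborhood of $f$.

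Consider $A:=\{(x,t)\in S\times(0,1]:\ f_t(x)\in\partial T\}$. Its fiber over a point $x\notin B$ is empty by Lemma \ref{stay}. Its fiber over a point $x\in B$ is finite by Lemma \ref{slide}(c). Hence $\dim A\leq\dim B$. Projecting $A$ onto $(0,1]$, we conclude that $\dim f_t^{-1}(\partial T)<\dim B$ for all but finitely many $t$.
\end{proof}

\section{Proofs of the main results}\label{s6}

\subsection{Proof of Theorem \ref{main}}
The implications (ii)$\Rightarrow$(iii) and (iv)$\Rightarrow$(i) are clear, and (iii)$\Rightarrow$(iv) is Proposition \ref{suff}. All three hold for $\mu\geq0$.

(i)$\Rightarrow$(iv). By Remark \ref{perm}(iii) we may assume that $T$ is connected and is not a point. Apply Proposition \ref{dense}, and then use that $\Sth(T)$ is an \ats{\mu}.

(iv)$\Rightarrow$(ii). Let $L\subset T$ be a closed subset of an open set $\Omega\subset\R^n$. Then $S:=L\times(0,\infty)$ is closed in $W:=\Omega\times(0,\infty)$. Apply (iv) to the projection $S\to L\subset T$. We obtain $u\in\cS^\mu(W,\R^n)$ such that $|u|_\mu<\dist(\cdot,\R^{n+1}\setminus W)^2$ and $x+u(x,t)\in\Sth(T)$ for $(x,t)\in S$. By Lemma \ref{small}(iii), the extension of $u$ by zero is $\cS^\mu$ on $\R^{n+1}$. Thus $H(x,t):=x+u(x,t)$ is an $\cS^\mu$ push of $L$. \qed

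\begin{remark}\label{local}
If $V$ is open in $T$, then $\Sth(V)=V\cap\Sth(T)$. Hence, for $\mu\geq1$, a set covered by finitely many open subsets that are \ats{\mu} is itself an \ats{\mu}.
\end{remark}

\subsection{Proof of Theorem \ref{rel}}
The implication (iii)$\Rightarrow$(i) is clear. We may assume that $T$ is connected of dimension $d\geq1$. Under either (i) or (ii), $T$ is an \ats{\mu} for some $\mu\geq1$, so it has pure dimension $d$. Put $M:=\Sth(T)$.

\smallskip
(i)$\Rightarrow$(ii). Apply Lemma \ref{slide} with $L=T$ and $h_1|_T=\id_T$. The map
\[
K:T\times[0,1]\to T,\quad(x,s)\mapsto h_{1-s/2}(x)
\]
is Nash and $K(x,0)=x$. For each $x\in T$ there are only finitely many $s$ with $K(x,s)\in\partial T$. By Lemma \ref{stay} there are none if $x\in M$.

Among the Nash maps $H:T\times[0,1]\to T$ with $H(x,0)=x$, choose one for which
\[
B(H):=\{(x,t)\in T\times(0,1]:\ H(x,t)\in\partial T\}
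\]
has the least dimension. For $c\in[0,1]$, the map $H_c(x,t):=K(H(x,t),ct)$ is of the same kind. The set $\{(x,t,c):(x,t)\in B(H_c)\}$ projects into $B(H)$ with finite fibers. If $B(H)$ were non-empty, we would get $\dim B(H_c)<\dim B(H)$ for all but finitely many $c$. So $B(H)=\varnothing$, and $H$ is a Nash push.

\smallskip
(ii)$\Rightarrow$(iii). We adapt the proof of \cite[Thm.1.2]{cf}. Let $H$ be a Nash push of $T$, and let $E\supset T$ be the Nash manifold of Lemma \ref{env}, with retraction $\rho$ as in (B). As $\dim M=\dim E$, the manifold $M$ is open in $E$. Let $f\in\cS^\mu(S,T)$ be Nash near $X=S\cap\{\varphi=0\}$, where $\varphi$ is Nash on an open set $\Omega$ in which $S$ is closed. Replacing $\varphi$ by $\varphi^2/(1+\varphi^2)$, we have $0\leq\varphi<1$. We shrink $\Omega$ around $S$ whenever necessary.

\smallskip
\noindent{\sc Step 1. Pushing away from $X$.}
By Lemma \ref{small}(i) and (ii), there are Nash functions $\delta:\Omega\to(0,1)$ such that $H(f,\delta\varphi)$ is as close to $f$ as we wish. This map equals $f$ on $X$ and is Nash near $X$. So we may assume $f(S\setminus X)\subset M$. The function $e:=\dist(f,E\setminus M)$ is then positive on $S\setminus X$. By (D), $\varphi^k=be$ on $S$ for some $k\geq1$ and some continuous function $b$.

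\smallskip
\noindent{\sc Step 2. Extension.}
Let $F_1$ be a Nash extension of $f|_{S\cap U}$ to an open neighborhood $U\subset\Omega$ of $X$, and let $F_2$ be an $\cS^\mu$ extension of $f$ to $\Omega$. Take an $\cS^\mu$ function $\theta$ on $\Omega$, supported in $U$ and equal to $1$ on an open neighborhood $U_0$ of $X$. Then $F:=\theta F_1+(1-\theta)F_2$ extends $f$ and is Nash on $U_0$. The closed set $\{\varphi=0\}\setminus U_0$ does not meet $S$, so we may remove it from $\Omega$. We may also assume that $F(\Omega)$ lies in the domain of $\rho$. By (C), applied with $\psi=\varphi^k$, we can write $F=G+\varphi^kR$, where $G$ is Nash and $R$ is $\cS^\mu$ on $\Omega$.

\smallskip
\noindent{\sc Step 3. Approximation.}
By (A) there are arbitrarily small $v\in\cS^\mu(\Omega,\R^n)$ such that $R+v$ is Nash and $2|b|\,\|v\|<1$ on $S$. The map
\[
g:=\rho\circ(G+\varphi^k(R+v))|_S=\rho\circ(f+\varphi^kv|_S):S\to E
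\]
is Nash and equals $f$ on $X$. It is close to $f$ by Lemma \ref{small}(i). On $S\setminus X$, (B) gives
\[
\|g-f\|\leq2\varphi^k\|v\|=2|b|\,\|v\|\,e<e.
\]
Therefore $g(S\setminus X)\subset M$, and $g(S)\subset T$. \qed

\section{Applications of the main results}\label{s7}

We shall use the following observation twice. Let $H$ be an $\cS^\mu$ push of $T$, extended to a neighborhood of $T\times[0,1]$, and let $p\in T$. On a small closed ball $B$ centered at $p$, the maps $g_j(x):=x+H(x,1/j)-H(x,0)$, for $j$ large, satisfy
\begin{equation}\label{seq}
g_j\to\id\ \text{ in }\cC^\mu(B,\R^n),\qquad g_j(T\cap B)\subset\Sth(T).
\end{equation}

\subsection{Dependence on $\mu$}

\begin{proof}[Proof of Corollary {\rm\ref{mono}}]
An $\cS^\mu$ push is an $\cS^\nu$ push for $\nu\leq\mu$, so the first assertion follows from Theorem \ref{main}.

For $\mu=0$ take $T:=\{y^2=x^3\}$. A continuous map to $T$ has the form $(w^2,w^3)$ with $w$ continuous. By (A) and Lemma \ref{small}(i), $T$ is an \ats{0}. It has no push: for small $t>0$, the image of an arc through the origin would still meet both half-branches and would avoid the origin. So $T$ is not an \ats{1}.

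For $\mu\geq1$ put $a:=\mu+\frac12$ and $T:=\{x\geq0,\ x^a\leq y\leq2x^a\}$. The map
\[
H(x,y,t):=\big(x+t,\ y+\tfrac32(|x+t|^a-|x|^a)\big)
\]
is an $\cS^\mu$ push of $T$. Suppose that $T$ has an $\cS^{\mu+1}$ push, and let $g_j=(A_j,B_j)$ be as in \eqref{seq}, at the origin and with $\mu+1$ in place of $\mu$. The numbers $r_j:=A_j(0)$ are positive and tend to $0$. Let $P_j$ be the Taylor polynomial of order $\mu$ at $0$ of $x\mapsto r_j^{-a}B_j(r_jx,0)$.

Fix $x\geq0$ and $c\in\{1,2\}$, and put $z_j:=(r_jx,c(r_jx)^a)\in T$. As $1<a<\mu+1$, Taylor's formula gives
\[
A_j(z_j)=r_j(1+x+o(1)),\qquad B_j(z_j)=r_j^a(P_j(x)+cx^a+o(1)).
\]
Use $B_j(z_j)\geq A_j(z_j)^a$ for $c=1$ and $B_j(z_j)\leq2A_j(z_j)^a$ for $c=2$. With $\Delta(x):=(1+x)^a-x^a$ we obtain
\[
\Delta(x)-o(1)\leq P_j(x)\leq2\Delta(x)+o(1).
\]
The polynomials $P_j$ have degree $\leq\mu$ and are pointwise bounded on $[0,\infty)$. So a subsequence converges to a polynomial $P$ with $\Delta\leq P\leq2\Delta$ on $[0,\infty)$. This is impossible, because $\Delta(x)\sim ax^{\mu-1/2}$ as $x\to\infty$. By Theorem \ref{main}, $T$ is not an \ats{\mu+1}.
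\end{proof}

\subsection{New target spaces}

\begin{proof}[Proof of Corollary {\rm\ref{new}}]
By Theorems \ref{main} and \ref{rel} it is enough to exhibit Nash pushes, global ones in (i) and (ii) and local ones in (iii) and (iv).

(i) Take $H(x,t):=(1-t)x+tc$, with $c$ in the relative interior.

(ii) We use Nuij's operator \cite{nu}. If $P(z)$ has only real roots and $t>0$, so does $P+tP'$. The multiplicity of each root of $P$ drops by one, and the new roots are simple. Polynomials with $n$ simple real roots form an open set. Hence $H(P,t):=(1+t\frac{d}{dz})^{n-1}P$ is a Nash push.

(iii) By \cite[Thm.1.11]{fgr}, a Nash manifold with corners is covered by finitely many open subsets, each Nash diffeomorphic to some $[0,\infty)^k\times\R^{d-k}$. Transport the pushes of (i) to them.

(iv) In the given coordinates, short upward translations push a neighborhood of the point. By compactness, finitely many such neighborhoods cover the boundary. For smooth deformations of domains with continuous boundary, compare \cite{bz}.
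\end{proof}

\subsection{Explicit criteria}

\begin{proof}[Proof of Corollary {\rm\ref{obs}}]
(i) By Theorem \ref{main}, $T$ has an $\cS^\mu$ push $H$. The first assertion follows from Lemmas \ref{pure} and \ref{env}.

Let $p\in\partial T$ and write $K_r:=\{x\in T:\|x-p\|\leq r\}$. For small $r$, the set $K_r$ is compact and contractible, and the inclusion of the non-empty link $\Sigma:=\{x\in T:\|x-p\|=r\}$ in $K_{2r}\setminus\{p\}$ is a homotopy equivalence. Choose $t>0$ such that $\|H(x,s)-x\|<r$ on $K_r\times[0,t]$. Then this inclusion is homotopic in $K_{2r}\setminus\{p\}$ to $H(\cdot,t)|_\Sigma$. The latter map is null-homotopic, because $H(\cdot,t)$ sends all of $K_r$ into $K_{2r}\setminus\{p\}$. So $\Sigma$ is contractible.

(ii) By Sullivan's theorem \cite{su}, every link of a real analytic set has even Euler characteristic. If $T$ is an \ats{\mu}, (i) therefore gives $\partial T=\varnothing$. The converse is Remark \ref{perm}(i).

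(iii) If $T$ is an \ats{\mu}, then by (i) it is a connected subset of a $\cC^\mu$ curve, and only its endpoints can lie in $\partial T$. Conversely, near an endpoint such a curve is the graph of an $\cS^\mu$ map over an interval $[0,c)$ of its tangent line. Translating the parameter gives a local $\cS^\mu$ push.

(iv) Here $\Sth(T)$ is the interior of $T$ in $\R^2$. If $T$ is an \ats{1}, its link at $p\in\partial T$ is a contractible one-dimensional compact subset of a circle, hence an arc. So $T$ is a surface with boundary.

Conversely, let $T$ be a topological surface with boundary. Outside a finite set it is a Nash manifold with boundary, to which Corollary \ref{new}(iii) applies. Near each remaining point, $T$ is one of the two closed sectors determined by two half-branches. It is enough to show that this sector is the epigraph of a continuous function in some $\cS^1$ coordinates, since translations then give a local $\cS^1$ push.

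If the two tangent half-lines are different, choose a linear form that is positive on one and negative on the other. The union of the half-branches is a graph over this coordinate. Otherwise, in suitable affine coordinates the half-branches are $y=b(x)\pm c(x)$ for small $x\geq0$. Here $b$ is $\cC^1$ with $b(0)=b'(0)=0$, and $c$ is continuous and strictly increasing with $c(0)=0$. Extend $b$ by zero and replace $y$ by $y-b(x)$. The two sectors become $\{x\geq c^{-1}(|y|)\}$ and $\{x\leq c^{-1}(|y|)\}$, which are epigraphs.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{poly}}]
For a local cone $C$, the set $\Lambda(C):=\{v:\ C+v=C\}$ is a linear subspace contained in $C$. If $0\in\partial C$, then $\Lambda(C)\subset\partial C$. The smooth points of a polyhedron are its interior points.

\smallskip
\noindent{\sc Necessity.}
Assume $p=0\in\partial T$, and write $C:=C_0$ and $\Lambda:=\Lambda(C)$. Take $g_j$ as in \eqref{seq} and decompose $g_j(0)=\lambda_j+w_j$, with $\lambda_j\in\Lambda$ and $w_j\in\Lambda^\perp$. As $g_j(0)$ is an interior point, $r_j:=\|w_j\|$ is positive for large $j$, and $r_j\to0$. Passing to a subsequence, $w_j/r_j$ converges to a unit vector $v\in\Lambda^\perp$. For $x\in C$ and large $j$,
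\[
C\ni\frac{g_j(r_jx)-\lambda_j}{r_j}=\frac{g_j(r_jx)-g_j(0)}{r_j}+\frac{w_j}{r_j}\longrightarrow x+v.
\]
Thus $C+v\subset C$, and the inclusion is strict because $v\notin\Lambda$.

\smallskip
\noindent{\sc Sufficiency.}
A polyhedron $P$ is a union of cells of a finite hyperplane arrangement. For $x\in P$, let $U_x$ be the intersection of the open half-spaces of the arrangement that contain $x$. There are only finitely many sets $U_x$, and on $U_x$ the set $P$ coincides with the translate by $x$ of its local cone at $x$. By Remarks \ref{perm}(ii) and \ref{local} we deduce: {\em an open subset of $P$ is an \ats{\mu} if the local cones at its points are}.

So it is enough to prove that each $C:=C_p$ is an \ats{\mu}. We use descending induction on the dimension of $\Lambda:=\Lambda(C)$. The case $C=\R^n$ is (A). Otherwise $p\in\partial T$, and there is $v\notin\Lambda$ with $C+v\subset C$. As $C$ is a cone, $C+sv\subset C$ for all $s>0$.

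The local cone of $C$ at $x\in C\setminus\Lambda$ is $C_{p+sx}$ for small $s>0$. It is invariant under $\Lambda$. It is also invariant under $\R x$, being a union of cells cut out by linear hyperplanes that contain $x$. By induction it is an \ats{\mu}. Hence so is $C\setminus\Lambda$.

Let $f\in\cS^\mu(S,C)$. Apply Theorem \ref{main}(iv) to the restriction $S\setminus f^{-1}(\Lambda)\to C\setminus\Lambda$, and extend the perturbation by zero using Lemma \ref{small}(iii). This gives an $\cS^\mu$ map $f_1$ close to $f$ with values in $\Int(C)\cup\Lambda$. For a small positive Nash function $\delta$, the map $f_1+\delta v$ is close to $f_1$ and has values in $C\setminus\Lambda$. It can therefore be approximated by Nash maps to $C\setminus\Lambda$, which completes the induction.
\end{proof}

\begin{example}\label{nonash}
In $\R^4$, with coordinates $(x_1,x_2,y,z)$, put $\psi:=|x_1|+x_2$ and consider the polyhedron
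\[
T:=\{z\geq0,\ y\geq-\psi\}\cup\{z\leq0,\ y\geq\psi\}.
\]
We claim: {\em $T$ is an \ats{\mu} for every $\mu\geq0$, but it has no Nash push}. By Theorem \ref{rel}, it is then not a relative \ats{\mu} for any $\mu\geq1$.
\end{example}

\begin{proof}
Let $p\in\partial T$. Clearly $C_p+e_y\subset C_p$, where $e_y$ is the unit vector of the $y$-axis. The inclusion is strict if $p$ lies in $\{z\geq0,y=-\psi\}$ or in $\{z\leq0,y=\psi\}$. Otherwise $C_p$ is one of the half-spaces $\{\pm z\geq0\}$. In all cases the condition of Theorem \ref{poly} holds. Together with Corollary \ref{mono}, this proves the first assertion.

Consider the open cones $A:=\{|y|<\psi\}$ and $B:=\{|y|<-\psi\}$ of $\R^3$. Near $(q,0)$, the set $T$ equals $\{z\geq0\}$ if $q\in A$ and $\{z\leq0\}$ if $q\in B$. Suppose that $H$ is a Nash push, and let $\zeta(q,t)$ be the last component of a Nash extension of $H$, evaluated at $((q,0),t)$. For fixed $q$ and small $t>0$, we have $\zeta(q,t)>0$ if $q\in A$ and $\zeta(q,t)<0$ if $q\in B$.

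So near the origin $\zeta=t^k(w(q)+O(t))$, where $w$ is a non-zero analytic germ with $w\geq0$ on $A$ and $w\leq0$ on $B$. The lowest-order homogeneous part $w_0\neq0$ of $w$ satisfies the same inequalities. If its degree is odd, $w_0$ vanishes on the open set $A\cap(-A)$, which contains $(1,0,0)$. If its degree is even, $w_0$ vanishes on the open set $A\cap(-B)$, which contains $(0,1,0)$. In both cases $w_0=0$, a contradiction.
\end{proof}

\end{document}
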